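\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{TransplantationTheorem}{Transplantation Theorem}
\newtheorem*{FoldingLemma}{Folding Lemma}
\newtheorem*{CauchyLemma}{Cauchy Data Lemma}
\newtheorem*{TraceTheorem}{Trace Theorem}
\newtheorem*{MonomialTheorem}{Monomial Relation Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{Assumption}{Assumption A}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Transplantability of broken drums]{Transplantability of broken drums --
An elementary proof of Herbrich's characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herbrich characterized transplantable manifolds with mixed Dirichlet-Neumann
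boundary conditions by the simultaneous conjugacy of signed adjacency
matrices, and hence by monomial relations in finite groups. We give a short
proof of this characterization in full generality. The analytic half needs
only the formulas of Green and Parseval, in place of elliptic regularity and
unique continuation. The algebraic half reduces to one identity between matrix
entries. A single $4\times4$ matrix then recovers the facts that the Dirichlet
spectrum detects neither connectedness nor orbifold singularities.
\end{abstract}

\maketitle

\section{Introduction}

Kac's question whether the shape of a drum can be heard \cite{Kac66} also
makes sense for a broken drum, whose membrane is fixed along only part of the
rim. Such a drum is a compact Riemannian manifold $M$ with piecewise smooth
boundary, together with disjoint smooth open sets $\partial_DM$ and
$\partial_NM$ whose union is dense in $\partial M$. Its vibrations are governed
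by the Zaremba problem
\begin{equation}\label{eq:Zaremba}
\Delta\varphi=\lambda\varphi\ \text{ on }M^\circ,\qquad
\varphi=0\ \text{ on }\partial_DM,\qquad
\partial_n\varphi=0\ \text{ on }\partial_NM,
\end{equation}
where $\Delta=-\operatorname{div}\operatorname{grad}$ and $\partial_n$ is the
outward normal derivative. By a \emph{solution} on $M$ we mean a real function
$\varphi\in C(M)\cap C^\infty(M^\circ\cup\partial_DM\cup\partial_NM)$ that
satisfies \eqref{eq:Zaremba} for some $\lambda$. We work under the standing
hypothesis of \cite{Her11}.

\begin{Assumption}
The spaces of solutions are finite-dimensional and mutually orthogonal, their
sum is dense in $L^2(M)$, and the eigenvalues form a sequence
$0\le\lambda_0\le\lambda_1\le\cdots\to\infty$.
\end{Assumption}

Two drums are isospectral if these sequences agree. Sunada \cite{Sun85}
obtained isospectral manifolds from finite groups, and Gordon, Webb and Wolpert
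\cite{GWW92} settled Kac's question with B\'erard's extension \cite{Ber92} of
that construction. In Buser's transplantation method \cite{Bus86}, two
manifolds are cut into copies of one block, and a constant matrix $T$
recombines the pieces of each eigenfunction. Okada and Shudo \cite{OS01} gave a
sufficient condition on $T$ in terms of adjacency matrices. Mixed boundary
conditions were treated by Jakobson et al.\ \cite{JLNP06}, and were derived
from induced representations by Band et al.\ \cite{BPB09,PB10}.

The main result of Herbrich \cite{Her11} characterizes transplantability in two
steps. First, $T$ transplants solutions if and only if it conjugates the signed
adjacency matrices of one tiling to those of the other. Second, such a $T$
exists if and only if the two tilings are the Schreier coset graphs of the two
sides of a monomial relation
\begin{equation}\label{eq:monomial}
\bigoplus_i\Ind_{H_i}^G(R_i)\simeq\bigoplus_j\Ind_{\wh H_j}^G(\wh R_j),
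\end{equation}
in which $G$ is a finite group and the $R_i$ and $\wh R_j$ are real
one-dimensional representations of subgroups. His proof of the first step rests
on elliptic regularity, a reflection principle and Aronszajn's unique
continuation theorem \cite{Aro57}. The later account \cite{Her15} refers back
to it, and we know of no other proof of the full equivalence.

In Section~\ref{sec:criterion}, we prove the first step without these three
tools. We regard a solution as a vector-valued function on one block. This
viewpoint is due to B\'erard \cite{Ber93} and was developed by Arendt, ter Elst
and Kennedy \cite{AEK14}, who use Sobolev spaces to show that particular
matrices transplant. The matching conditions that we use appear for two blocks
in \cite[Section 2.2]{JLNP06}. Our main contribution concerns the converse.
Instead of continuing each solution into the block, we use all solutions at
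once: if $T$ transplanted them without conjugating the adjacency matrices, then
Parseval's formula would make $\Delta$ symmetric on functions that obey no
boundary condition.

In Section~\ref{sec:monomial}, we prove the second step. The subgroups are
those of \cite{Her11}, but its induction on word length, its character
computation and its separate reconstruction of the graphs are all replaced by
the classical matrix form of an induced representation. In
Section~\ref{sec:inaudible}, we verify by hand the two applications highlighted
in \cite{Her11}:
\begin{itemize}
\item Section~\ref{sub:connected}: a connected drum that is Dirichlet
isospectral to a disconnected one.
\item Section~\ref{sub:broken}: a broken drum that is isospectral to an
unbroken one, and hence an orbifold that is Dirichlet isospectral to a
manifold.
\end{itemize}

\section{The transplantation criterion}\label{sec:criterion}

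We begin with the setting of \cite{Her11}.

\begin{defn}
A \emph{building block} is a compact Riemannian manifold $B$ with piecewise
smooth boundary, together with disjoint smooth open subsets
$F_1,\dots,F_C,\partial_DB,\partial_NB$ of $\partial B$ whose union is dense in
$\partial B$. The sets $F_c$ are called \emph{reflecting faces}. Each is
non-empty and has a neighborhood isometric to an open subset of a closed
Euclidean half space.
\end{defn}

The block need not be connected, nor flat away from these faces. Empty faces
are excluded because their gluing data would have no effect on
\eqref{eq:Zaremba}. Every point of $F_c$ lies in a \emph{flat chart}
$U=(-l,l)^{d-1}\times[0,l)$ with coordinates $(x,t)$, in which
\[
U\cap\partial B=\{t=0\}\subseteq F_c,\qquad
\partial_n=-\partial_t,\qquad \Delta=\Delta_x-\partial_t^2 .
\]

\begin{defn}
A \emph{loop-signed graph} has vertices $1,\dots,V$ and edge colors
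$1,\dots,C$. For each color, every vertex meets exactly one edge of that color.
This edge is either a \emph{link} to another vertex or a \emph{loop} marked $D$
or $N$. The \emph{adjacency matrix} $A^c$ has $A^c_{vw}=1$ if $v$ and $w$ are
joined by a $c$-link, $A^c_{vv}=-1$ or $+1$ if $v$ has a $c$-loop marked $D$ or
$N$, respectively, and all other entries zero.
\end{defn}

Thus $A^c$ is a symmetric signed permutation matrix, and $(A^c)^2=I$.

\begin{defn}
The \emph{tiled manifold} $M$ of a loop-signed graph consists of one copy $B_v$
of $B$ for each vertex $v$. For each $c$-link $\{v,w\}$, the copies of
$\overline{F_c}$ in $B_v$ and $B_w$ are identified by the identity map, and the
two copies of a flat chart are joined to a chart $(-l,l)^d$ by reversing $t$ in
one of them. For each $c$-loop at $v$, the copy of $F_c$ in $B_v$ is assigned to
$\partial_DM$ or $\partial_NM$ according to its mark. The copies of
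$\partial_DB$ and $\partial_NB$ keep their conditions. As in \cite{Her11}, we
require that $M$ be a Riemannian manifold with piecewise smooth boundary, that
$M^\circ$ consist of the interiors of the blocks and the glued faces, and that
Assumption~A hold.
\end{defn}

We identify a function $\varphi$ on $M$ with the column $u=(u_v)_v$ of its
restrictions to the blocks, so that $L^2(M)=L^2(B,\R^V)$. Let $\wh M$ be a
second tiled manifold with the same building block, with $\wh V$ copies and
adjacency matrices $\wh A^c$. A real $\wh V\times V$ matrix $T$ defines a map
$u\mapsto Tu$ from $L^2(M)$ to $L^2(\wh M)$.

\begin{defn}
The matrix $T$ is \emph{intertwining} if it is invertible and both $T$ and
$T^{-1}$ take solutions to solutions. If such a matrix exists, then $M$ and
$\wh M$ are \emph{transplantable}.
\end{defn}

Since $T$ commutes with $\Delta$ inside the blocks, it preserves eigenvalues.
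Transplantable manifolds are therefore isospectral. The following theorem is
Herbrich's criterion, extended to matrices that need not be invertible.

\begin{TransplantationTheorem}
A real $\wh V\times V$ matrix $T$ takes every solution on $M$ to a solution on
$\wh M$ if and only if
\begin{equation}\label{eq:criterion}
\wh A^cT=TA^c\qquad\text{for }c=1,\dots,C.
\end{equation}
In particular, an invertible matrix is intertwining if and only if it
satisfies \eqref{eq:criterion}.
\end{TransplantationTheorem}

Accordingly, two loop-signed graphs are called \emph{transplantable} if
\eqref{eq:criterion} has an invertible real solution. We need two lemmas. The
first restates \eqref{eq:Zaremba} on a single block.

\begin{FoldingLemma}
A function $u\colon B\to\R^V$ is a solution on $M$ with eigenvalue $\lambda$ if
and only if
\begin{enumerate}
\item[(i)] $u$ is continuous on $B$ and smooth on
$B^\circ\cup\partial_DB\cup\partial_NB\cup\bigcup_cF_c$, with
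$\Delta u=\lambda u$ on $B^\circ$, $u=0$ on $\partial_DB$ and $\partial_nu=0$
on $\partial_NB$;
\item[(ii)] $A^cu=u$ and $A^c\partial_nu=-\partial_nu$ on $F_c$ for every $c$.
\end{enumerate}
\end{FoldingLemma}

\begin{proof}
Every solution satisfies (i), so assume (i) and read (ii) row by row. At a loop
at $v$, it says $u_v=0$ if the mark is $D$, and $\partial_nu_v=0$ if the mark
is $N$. These are the required boundary conditions. At a link $\{v,w\}$, it
says that the equation
\begin{equation}\label{eq:jets}
\partial_t^ku_v=(-1)^k\partial_t^ku_w\qquad\text{on }F_c
\end{equation}
holds for $k=0$ and $k=1$.

The case $k=0$ extends to $\overline{F_c}$. Taken over all links, it is thus
equivalent to $u$ defining a continuous function $\varphi$ on $M$. In a joined
chart, $\varphi$ equals $u_v(x,t)$ for $t\ge0$ and $u_w(x,-t)$ for $t\le0$.
Hence $\varphi$ is smooth across the face if and only if \eqref{eq:jets} holds
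for all $k\ge0$. But the eigenvalue equation gives
\[
\partial_t^{k+2}u=(\Delta_x-\lambda)\,\partial_t^ku,
\]
and $\Delta_x$ differentiates only along the face. So \eqref{eq:jets} passes
from $k$ to $k+2$, and the cases $k=0,1$ imply all others. Once $\varphi$ is
smooth, $\Delta\varphi=\lambda\varphi$ holds on the glued faces by continuity.
\end{proof}

The second lemma takes the place of unique continuation.

\begin{CauchyLemma}
Let $a\in\R^V$, and fix a color $c$. If $a\cdot u$ and $a\cdot\partial_nu$
vanish on $F_c$ for every solution $u$ on $M$, then $a=0$.
\end{CauchyLemma}

\begin{proof}
By Assumption~A, $L^2(B,\R^V)$ has an orthonormal basis of solutions $u^{(k)}$
with eigenvalues $\lambda_k$. Put $w_k=a\cdot u^{(k)}$ and write
$\langle\cdot,\cdot\rangle$ for the inner product of $L^2(B)$. For
$f\in L^2(B)$, the vector-valued function $fa$ has Fourier coefficients
$\langle f,w_k\rangle$.

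Let $f$ and $h$ be smooth functions with compact support in a flat chart $U$ at
$F_c$, subject to no condition at $t=0$. Since $w_k$ and $\partial_nw_k$ vanish
on $F_c$, Green's formula has no boundary terms and gives
$\langle\Delta f,w_k\rangle=\lambda_k\langle f,w_k\rangle$, and likewise for
$h$. By Parseval's formula,
\[
|a|^2\langle\Delta f,h\rangle
=\sum_k\lambda_k\langle f,w_k\rangle\langle h,w_k\rangle
=|a|^2\langle f,\Delta h\rangle .
\]
Now choose $f$ not identically zero at $t=0$, and let $h=tf$. Then
$\Delta h=t\Delta f-2\partial_tf$, so
\[
\langle f,\Delta h\rangle-\langle\Delta f,h\rangle
=-2\int_Uf\,\partial_tf=\int f(x,0)^2\,dx>0 .
\]
Hence $a=0$.
\end{proof}

\begin{proof}[Proof of the Transplantation Theorem]
Put $S^c=\wh A^cT-TA^c$, and let $u$ be a solution on $M$. Then $Tu$ inherits
condition (i) of the Folding Lemma. Condition (ii) for $u$ gives, on $F_c$,
\[
\wh A^cTu-Tu=S^cu\qquad\text{and}\qquad
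\wh A^c\partial_n(Tu)+\partial_n(Tu)=S^c\partial_nu .
\]
So $Tu$ is a solution on $\wh M$ if and only if $S^cu$ and $S^c\partial_nu$
vanish on $F_c$ for every $c$. This is the case if all $S^c$ are zero.
Conversely, if it is the case for every $u$, then each row of each $S^c$ is
zero by the Cauchy Data Lemma. Finally, if $T$ is invertible, then
\eqref{eq:criterion} is equivalent to $A^cT^{-1}=T^{-1}\wh A^c$, so the same
criterion applies to $T^{-1}$.
\end{proof}

For completeness, we include the test by traces from \cite{OS01,Her11}. It is
not needed later.

\begin{TraceTheorem}
Two loop-signed graphs with the same colors are transplantable if and only if
$\Tr(A^{c_1}\cdots A^{c_m})=\Tr(\wh A^{c_1}\cdots\wh A^{c_m})$ for all words
$c_1\dots c_m$ with $m\ge0$.
\end{TraceTheorem}

\begin{proof}
Conjugate matrices have equal traces. Conversely, the signed permutation
matrices $A^c\oplus\wh A^c$ generate a finite group $K$, and the two summands
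define real representations of $K$ with the same character. These are
equivalent, by the following standard argument. A real representation $\rho$ is
a sum of irreducibles, among which $\sigma$ occurs
$\dim\operatorname{Hom}_K(\sigma,\rho)/\dim\operatorname{End}_K(\sigma)$ times.
The numerator is the trace of the projection
$X\mapsto|K|^{-1}\sum_g\rho(g)X\sigma(g^{-1})$, which equals
$|K|^{-1}\sum_g\Tr\rho(g)\Tr\sigma(g^{-1})$.
\end{proof}

\section{Transplantability and monomial relations}\label{sec:monomial}

Let $G$ be a finite group with generators $\gamma=(\gamma^1,\dots,\gamma^C)$
such that $(\gamma^c)^2=1$. A \emph{pair} $(H,R)$ consists of a subgroup $H$
and a real one-dimensional representation $R\colon H\to\{\pm1\}$. We extend $R$
by zero to all of $G$.

The induced representation $\Ind_H^G(R)$ consists of the functions
$f\colon G\to\R$ with $f(hg)=R(h)f(g)$ for $h\in H$, and $p\in G$ acts by
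$(pf)(g)=f(gp)$. If $(g_v)_v$ represents the right cosets of $H$, then the
values $f(g_v)$ are coordinates on this space, and
$f(g_vp)=\sum_wR(g_vpg_w^{-1})f(g_w)$. So $p$ acts by the matrix $\Phi(p)$ with
entries
\begin{equation}\label{eq:induced}
\Phi(p)_{vw}=R(g_v\,p\,g_w^{-1}).
\end{equation}
This description is classical, as is the fact behind the proof below, that a
representation which permutes a basis of lines transitively is induced from the
stabilizer of one line; see \cite[Sections 3.3 and 7.1]{Ser77}. The next
definition is taken from \cite{Her11}.

\begin{defn}
The \emph{Schreier coset graph} $\Gamma(G,\gamma)/R$ is the loop-signed graph
whose vertices are the right cosets of $H$. If $Hg\gamma^c\ne Hg$, then these
two cosets are joined by a $c$-link. Otherwise $Hg$ has a $c$-loop, which is
marked $N$ if $R(g\gamma^cg^{-1})=1$ and $D$ if $R(g\gamma^cg^{-1})=-1$. The
pair $(H,R)$ is \emph{bipartite} if the representatives can be chosen so that
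$R(g_v\gamma^cg_w^{-1})\ge0$ for all $c$ and all $v\ne w$.
\end{defn}

Comparing this with \eqref{eq:induced} entry by entry, we see that for such
representatives
\begin{equation}\label{eq:Schreier}
\Phi(\gamma^1),\dots,\Phi(\gamma^C)\ \text{ are the adjacency matrices of }\
\Gamma(G,\gamma)/R .
\end{equation}

\begin{MonomialTheorem}\leavevmode
\begin{enumerate}
\item Let $\Gamma$ and $\wh\Gamma$ be transplantable loop-signed graphs with
connected components $(\Gamma_i)_i$ and $(\wh\Gamma_j)_j$. Let $G$ be the group
generated by the adjacency matrices $\gamma^c=A^c$ of $\Gamma$. Then $G$ is
finite and has bipartite pairs $(H_i,R_i)$ and $(\wh H_j,\wh R_j)$ that satisfy
\eqref{eq:monomial} and recover the graphs:
\[
\Gamma_i\simeq\Gamma(G,\gamma)/R_i\qquad\text{and}\qquad
\wh\Gamma_j\simeq\Gamma(G,\gamma)/\wh R_j .
\]
\item For any $(G,\gamma)$ and any finite families of bipartite pairs
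$(H_i,R_i)$ and $(\wh H_j,\wh R_j)$, the graphs
$\bigsqcup_i\Gamma(G,\gamma)/R_i$ and $\bigsqcup_j\Gamma(G,\gamma)/\wh R_j$ are
transplantable if and only if \eqref{eq:monomial} holds.
\end{enumerate}
\end{MonomialTheorem}

\begin{proof}
(1) The group $G$ is finite because it consists of signed permutation matrices.
Let $T$ be an invertible solution of \eqref{eq:criterion}. The equivalent
representations $g\mapsto g$ and $g\mapsto TgT^{-1}$ send $\gamma^c$ to $A^c$
and $\wh A^c$, respectively. Each therefore splits into one summand for every
component of the corresponding graph.

Let $\rho$ be one of these summands. It acts by signed permutations on the
standard orthonormal basis $(e_v)_v$ indexed by the vertices of its component.
Fix such a vertex $o$ and put
\[
R(g)=\rho(g)_{oo},\qquad H=\{g\in G\mid\rho(g)e_o=\pm e_o\}.
\]
Then $(H,R)$ is a pair, and $R$ vanishes outside $H$. For each $v$, multiplying
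the generators along a path of links from $v$ to $o$ gives an element $g_v$ with
$\rho(g_v)e_v=e_o$. Since $Hg_v=\{g\mid\rho(g)e_v=\pm e_o\}$, the $g_v$
represent the right cosets of $H$. As $\rho$ is orthogonal,
\[
\rho(p)_{vw}=e_v\cdot\rho(p)e_w=e_o\cdot\rho(g_v\,p\,g_w^{-1})e_o
=R(g_v\,p\,g_w^{-1}).
\]
This is \eqref{eq:induced}, so $\rho=\Phi\simeq\Ind_H^G(R)$. Summing over the
components gives \eqref{eq:monomial}. The matrices $\Phi(\gamma^c)$ are the
adjacency matrices of the component, so their off-diagonal entries are
non-negative. Thus $(H,R)$ is bipartite, and the component is
$\Gamma(G,\gamma)/R$ by \eqref{eq:Schreier}.

(2) By \eqref{eq:Schreier}, the adjacency matrices of the two unions are the
images of the generators under the two sides of \eqref{eq:monomial}. An
invertible matrix conjugates one representation to another if and only if it
does so on generators.
\end{proof}

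Together with the Transplantation Theorem, this shows that two tiled manifolds
are transplantable exactly when their graphs arise from a monomial relation
between bipartite pairs.

\section{Two inaudible properties}\label{sec:inaudible}

Both phenomena below were discovered in \cite{Her11} using graphs with four
vertices, and we only give a quick verification. The role of the star and the
triangle, and the decomposition of $I+A^c$ that we use, are pointed out in
\cite{Her15}.

Let $B$ be a regular octagon. Four alternate open sides serve as
$F_1,\dots,F_4$, and the other four form $\partial_DB$. The reflecting faces
have disjoint closures, so every loop-signed graph with four colors yields a
flat polygonal surface without interior singularities. Assumption~A is standard
for such surfaces: the variational eigenfunctions are smooth up to the open
sides, and separation of variables at the corners identifies them with the
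continuous solutions; see \cite{Gri85}.

We have $I+A^c=\sum rr^{\mathsf T}$, with one term $r=e_v+e_w$ for each $c$-link
$\{v,w\}$ and one term $r=\sqrt2\,e_v$ for each $c$-loop marked $N$ at $v$.
Conjugation by an orthogonal matrix $T$ replaces each $r$ by $Tr$. We take
\[
T=\frac12\begin{pmatrix}
1&1&1&-1\\ 1&1&-1&1\\ 1&-1&1&1\\ 1&-1&-1&-1
\end{pmatrix},\qquad\text{for which}\qquad
\begin{aligned}
T(e_1+e_2)&=e_1+e_2,\\
T(e_1+e_3)&=e_1+e_3,\\
T(e_1+e_4)&=e_2+e_3,\\
T(e_1-e_2)&=e_3+e_4.
\end{aligned}
\]

\subsection{One cannot hear the number of pieces of a drum}\label{sub:connected}

Let $\Gamma$ be the star with links $\{1,2\}$, $\{1,3\}$, $\{1,4\}$ of colors
$1,2,3$. Let $\wh\Gamma$ have the same four vertices and the links $\{1,2\}$,
$\{1,3\}$, $\{2,3\}$ of colors $1,2,3$. All remaining edges are loops marked
$D$, so that $A^4=\wh A^4=-I$. The first three identities for $T$ give
\eqref{eq:criterion}. Hence $M$, a simply connected planar polygon, is
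Dirichlet isospectral to $\wh M$, which has two components.

\subsection{One cannot hear a loose edge}\label{sub:broken}

Keep the edges of colors $1,2,3$. In $\Gamma$, change the marks of the
$4$-colored loops at the vertices $1$ and $2$ to $N$. In $\wh\Gamma$, replace
the $4$-colored loops by the links $\{1,2\}$ and $\{3,4\}$. Then
\begin{align*}
I+A^4&=2e_1e_1^{\mathsf T}+2e_2e_2^{\mathsf T}
=(e_1+e_2)(e_1+e_2)^{\mathsf T}+(e_1-e_2)(e_1-e_2)^{\mathsf T},\\
I+\wh A^4&=(e_1+e_2)(e_1+e_2)^{\mathsf T}+(e_3+e_4)(e_3+e_4)^{\mathsf T},
\end{align*}
and the first and last identities for $T$ give \eqref{eq:criterion} for $c=4$.
Hence the same polygon $M$, now with two Neumann sides, is isospectral to a
connected surface $\wh M$ with pure Dirichlet conditions.

Finally, double $M$ along its Neumann sides and divide by the involution that
exchanges the two halves, as in \cite{GWW92}. The result is an orbifold with two
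mirror edges. Its Dirichlet eigenfunctions are the even Dirichlet
eigenfunctions of the double. For even functions, the matching conditions of
the Folding Lemma along these edges reduce to the Neumann condition. The
orbifold is therefore Dirichlet isospectral to the manifold $\wh M$.

\end{document}
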